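\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\co{\colon}
\newcommand\lk{\operatorname{Lk}}
\newcommand\st{\operatorname{St}}
\newcommand\stem{\operatorname{stem}}
\newcommand\yt{\widetilde}

\begin{document}

\title{Anti-trees and nested cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Koberda that every
right-angled Artin group is a quasi-isometrically embedded subgroup of the
right-angled Artin group on the opposite graph of a tree. The tree and the
embedding are written down at the outset, and the proof consists of one lemma
about the order in which the letters of a single word can cancel. It uses
neither covering spaces nor induction on the defining graph.
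\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a finite simplicial graph with vertex set $V(\Gamma)$ and edge
set $E(\Gamma)$. Throughout this note an edge records a failure to commute, so
that the \emph{right-angled Artin group} on $\Gamma$ is
\[
G(\Gamma)=\langle V(\Gamma)\mid [u,v]=1\textrm{ whenever }
\{u,v\}\notin E(\Gamma)\rangle .
\]
When $\Gamma$ is a tree, the commutation graph of this group is the opposite
graph of a tree, or an \emph{anti-tree}.

\subsection{Main results}
We write $\|g\|$ for the word length of $g\in G(\Gamma)$ with respect to
$V(\Gamma)$. An injective homomorphism between finitely generated groups is a
\emph{quasi-isometric group embedding} if it is a quasi-isometric embedding
for the word metrics. Our purpose is to give a simple proof of the following
result of Kim and Koberda \cite[Theorem 1]{KK2015}.

\begin{thm}\label{t:main}
Given a finite graph $\Gamma$, one can find a finite tree $T$ and a
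homomorphism $\phi\co G(\Gamma)\to G(T)$ such that
\[
\|g\|\le\|\phi(g)\|\le |V(T)|\cdot\|g\|
\qquad\textrm{for all }g\in G(\Gamma).
\]
In particular, $\phi$ is a quasi-isometric group embedding.
\end{thm}

The vertices of $T$ are the simple paths in $\Gamma$, and $\phi$ sends a
vertex to the product of the paths ending there. We take a shortest word, apply
$\phi$, and delete pairs of letters until the result is again shortest. We
show that two copies of a path can be deleted together only if some vertex of
that path, other than its last one, occurs between them in the original word.
Thus the one-vertex paths are never deleted, which gives the lower bound. The
only outside input is the classical solution to the word problem, recalled in
Lemma~\ref{l:word}.

Kim and Koberda locate their tree in the universal cover of $\Gamma$
\cite[Theorem 12]{KK2015}. This form of the theorem also follows, and any
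sufficiently large ball will do.

\begin{cor}\label{c:cover}
Let $\Gamma$ be connected with $m\ge1$ vertices, and let
$p\co\yt\Gamma\to\Gamma$ be its universal cover. If a finite subtree $B$ of
$\yt\Gamma$ contains a ball of radius $2m-2$, then
\[
\psi\co G(\Gamma)\to G(B),\qquad
\psi(v)=\prod_{t\in p^{-1}(v)\cap B}t
\]
is a quasi-isometric group embedding.
\end{cor}

We also recall the best known consequence of the theorem.

\begin{cor}[See \cite{KK2015}]\label{c:braid}
For each finite graph $\Gamma$, there is a quasi-isometric group embedding of
$G(\Gamma)$ into some pure braid group.
\end{cor}

\subsection{Notes and references}
Homomorphisms sending a vertex to the product of its lifts were used by Crisp
and Wiest \cite{CW2004} for finite covers, by Kapovich \cite{Kapovich2012} for
orbi-covers, and by Casals-Ruiz, Duncan and Kazachkov \cite{CDK2013} for a
path lying over the pentagon.

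The proof in \cite{KK2015} first reduces to connected graphs and then inducts
on the number of vertices. At each stage it repeatedly enlarges a subtree of
the universal cover by deck transformations, passing back and forth between
injectivity and the \emph{survival} of a chosen lift of a vertex.

The closest earlier work, and the simplest earlier proof known to us, is due
to E.-K.~Lee and S.-J.~Lee \cite{LL2016}. They order the vertices, define
\emph{semi-induced paths}, and show that a vertex survives under an immersion
of graphs if all such paths lift at that vertex. Their argument rests on two
parallel recursions, one for survival and one for path lifting. Both run over
restrictions of the immersion to induced subgraphs, and the first compares the
supports of group elements under these restrictions. They obtain a tree with
at most $m2^{m-1}$ vertices, where $m=|V(\Gamma)|$.

We borrow from both papers. Bounding the length from below by keeping one lift
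of each letter is the strategy of \cite{KK2015}. Passing from a cancellation
of a vertex to a cancellation of a neighbor is a step in both proofs. Building
the tree out of paths is the idea of \cite{LL2016}, and the criterion proved
there applies to our map $\phi$. The branches of $T$ are the path trees of
Godsil \cite{Godsil1981}. The nesting of deleted pairs that we use is the
familiar fact that dual arcs with non-commuting labels do not cross in a van
Kampen diagram; see \cite{CW2004}.

Our contribution is Lemma~\ref{l:key} and its proof. By following one
reduction of one word, it replaces the recursions above with a single minimal
counterexample, and no auxiliary graphs, subgroups or supports are needed. The
same proof recovers the exponential bound of Lee and Lee, as we explain at the
end of Section~\ref{s:proof}.

\section{Preliminaries}
For a vertex $t$ of a finite graph $\Lambda$, let $\lk(t)$ be the set of its
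neighbors and let $\st(t)=\lk(t)\cup\{t\}$. A \emph{word} in $G(\Lambda)$ is a
finite sequence of \emph{letters} $t^{\pm1}$ with $t\in V(\Lambda)$. It is
\emph{reduced} if no shorter word represents the same element.

Two letters $t$ and $t^{-1}$ of a word, in either order, form a
\emph{cancelling pair} if no letter $s^{\pm1}$ with $s\in\st(t)$ lies between
them. Deleting a cancelling pair does not change the element represented, so a
reduced word contains no such pair. The converse is standard, and it is also
the starting point of \cite{KK2015} and \cite{LL2016}.

\begin{lem}[{\cite{Servatius1989}; see also \cite[Section 2.1]{CGW2009}}]
\label{l:word}
A word with no cancelling pair is reduced. Hence every word can be turned into
a reduced word by deleting cancelling pairs one at a time.
\end{lem}

The lemma is often stated in terms of subwords $t^{\pm1}ut^{\mp1}$ in which
every letter of $u$ commutes with $t$. The two forms agree, since the ends of
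a shortest such subword are a cancelling pair.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}
A \emph{path} in $\Gamma$ will mean a sequence $\alpha=(a_1,\ldots,a_n)$ of
distinct vertices in which consecutive terms are adjacent. We allow $n=0$. If
$n\ge1$, we say that $\alpha$ \emph{ends at} $a_n$, and we put
\[
\stem(\alpha)=\{a_1,\ldots,a_{n-1}\}.
\]
Let $T$ be the graph whose vertices are the paths in $\Gamma$, where each
nonempty path is joined to the path obtained by dropping its last term. This
is a finite tree, rooted at the empty path. Define
\[
\phi(v)=\prod_{\alpha\textrm{ ends at }v}\alpha
\qquad\textrm{for }v\in V(\Gamma).
\]
Nonempty paths that are adjacent in $T$ end at adjacent vertices of $\Gamma$.
Therefore the factors of $\phi(v)$ commute with each other, and $\phi(u)$
commutes with $\phi(v)$ when $\{u,v\}\notin E(\Gamma)$. So $\phi$ defines a
homomorphism $G(\Gamma)\to G(T)$.

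Let $g\in G(\Gamma)$ be represented by a reduced word
$w=v_1^{e_1}\cdots v_\ell^{e_\ell}$, where $e_i=\pm1$. Replace each
$v_i^{e_i}$ by a block consisting of one letter $\alpha^{e_i}$ for each path
$\alpha$ ending at $v_i$, and call that letter $(\alpha,i)$. The resulting
word $W$ represents $\phi(g)$. By Lemma~\ref{l:word}, we may fix a sequence of
deletions of cancelling pairs that turns $W$ into a reduced word.

\begin{lem}\label{l:key}
If $(\alpha,i)$ and $(\alpha,j)$ are deleted together, where $i<j$, then
$\{v_{i+1},\ldots,v_{j-1}\}$ meets $\stem(\alpha)$.
\end{lem}

\begin{proof}
Consider the first deletion for which this fails. Write $v=v_i=v_j$ and
$S=\{v_{i+1},\ldots,v_{j-1}\}$, so that $S$ misses $\stem(\alpha)$. Since
$e_i=-e_j$ and $w$ is reduced, $S$ meets $\st(v)$.

If $v\in S$, let $\beta=\alpha$. Otherwise $S$ contains no vertex of $\alpha$,
and we let $\beta$ be the path obtained by appending to $\alpha$ a vertex of
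$S\cap\lk(v)$. In both cases $\beta\in\st(\alpha)$, the path $\beta$ ends at
some $v_k$ with $i<k<j$, and $S$ misses $\stem(\beta)$.

The letter $(\beta,k)$ lies between $(\alpha,i)$ and $(\alpha,j)$ in $W$. As
$\beta\in\st(\alpha)$, it was deleted before them, together with some
$(\beta,k')$. At that moment $(\alpha,i)$ and $(\alpha,j)$ were still present.
As $\alpha\in\st(\beta)$, neither of them lay between $(\beta,k)$ and
$(\beta,k')$, and so $i\le k'\le j$. Every $v_r$ with $r$ strictly between $k$
and $k'$ therefore belongs to $S$, which misses $\stem(\beta)$. Thus the lemma
already fails for this earlier deletion, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The $i$th block of $W$ contains a letter for the one-vertex path $(v_i)$. This
path has empty stem, so by Lemma~\ref{l:key} the letter is never deleted.
Hence the final reduced word has at least $\ell$ letters, while $W$ has at
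most $|V(T)|\cdot\ell$. Since $\ell=\|g\|$, we obtain
\[
\|g\|\le\|\phi(g)\|\le|V(T)|\cdot\|g\|.
\]
It follows that $\phi$ is injective and, on taking $g=x^{-1}y$, that it is
bi-Lipschitz.
\end{proof}

\begin{rem}
If $m=|V(\Gamma)|$, then $|V(T)|\le\sum_{n=0}^m m!/(m-n)!<3\cdot m!$. Although
it is not needed for the theorem, one can prune $T$ as in \cite{LL2016}. Order
$V(\Gamma)$, and enlarge the stem of $(a_1,\ldots,a_n)$ by adding, for each
$s<n$, the neighbors of $a_s$ that are smaller than $a_{s+1}$. Keep a path only
if, for each $1\le s<n$, the vertex $a_{s+1}$ is outside the enlarged stem of
$(a_1,\ldots,a_s)$. The paths kept are the semi-induced paths of Lee and Lee,
and they form a subtree of $T$.

The proof above applies to this subtree and the enlarged stems, provided that
in Lemma~\ref{l:key} we append the \emph{least} vertex of $S\cap\lk(v)$. This
choice ensures that $S$ misses the enlarged stem of $\beta$. In a path that is
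kept, $a_{s+1}$ is the least neighbor of $a_s$ among $a_{s+1},\ldots,a_n$. Such
a path is therefore determined by its first vertex and its set of vertices,
and at most $m2^{m-1}$ nonempty paths remain.
\end{rem}

\section{Applications}

\subsection{Subtrees of the universal cover}
We compare $\psi$ with $\phi$ one branch of $T$ at a time.

\begin{proof}[Proof of Corollary~\ref{c:cover}]
Since $p$ sends edges to edges, $\psi$ is a homomorphism for the same reason
that $\phi$ is, and $\|\psi(g)\|\le|V(B)|\cdot\|g\|$.

For $v\in V(\Gamma)$, choose a lift $\tilde v$ within distance $m-1$ of the
center of the given ball. Let $T_v$ be the subtree of $T$ formed by the paths
starting at $v$. Each of these paths has at most $m-1$ edges and does not
backtrack. Sending it to the endpoint of its lift at $\tilde v$ thus identifies
$T_v$ with a subtree of $B$, in such a way that $p$ takes each path to its last
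vertex. Killing the other vertices of $B$ defines a homomorphism
\[
\rho_v\co G(B)\to G(T_v)\to G(T)
\]
which does not increase word length. No edge of $T$ joins two different
subtrees $T_v$, so the images of the maps $\rho_v$ commute with one another.
Hence $g\mapsto\prod_v\rho_v(\psi(g))$ is a homomorphism. It agrees with
$\phi$ on the generators, so it equals $\phi$. By Theorem~\ref{t:main},
\[
\|g\|\le\|\phi(g)\|\le m\|\psi(g)\|.\qedhere
\]
\end{proof}

\subsection{Pure braid groups}
Crisp and Wiest \cite{CW2007} showed that for every finite planar graph
$\Lambda$, there is a quasi-isometric group embedding of $G(\Lambda)$ into some
pure braid group.

\begin{proof}[Proof of Corollary~\ref{c:braid}]
The tree $T$ is planar, so we may compose $\phi$ with the Crisp--Wiest
embedding of $G(T)$.
\end{proof}

For the further consequences of Theorem~\ref{t:main}, which concern
area-preserving diffeomorphisms, hyperbolic manifold groups and decision
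problems in braid groups, we refer to \cite{KK2015}.

\end{document}
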